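\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\Sl}{{\cal S}}
\newcommand{\D}{{\cal D}}
\newcommand{\td}{\tilde d}
\newcommand{\tde}{\tilde\delta}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}}
\begin{document}

\begin{center}
{\bf\Large HODGE DUALITY AND HODGE DECOMPOSITION ON SUPERMANIFOLDS WITH BRST SYMMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}: We study the Hodge duality $\star$ operation and the operators $(\td,\tde,\tD)$ on an arbitrary compact oriented Riemannian supermanifold of dimension $(m|2n)$ with a BRST isometry $Q\neq0$. In BRST cohomology these operators become the de Rham operators of a smaller supermanifold. The horizontality and dual-horizontality conditions thus hold there as identities, for forms of every degree. When the smaller space is an ordinary manifold, this gives a Hodge theorem in BRST cohomology. The ordinary Hodge theorem, in contrast, always fails. If $Q^2=0$, every degree above $m$ contains a non-zero superform that is both exact and co-closed, and no other BRST invariant definition of $\star$ restores the decomposition. Finally, we classify the compact supergroups of isometries that are compatible with the Hodge theorem. Their Lie superalgebras are exactly the sums of an ordinary reductive Lie algebra and copies of $\osp(1|2n_i)$.

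\section{Introduction}

In the superfield approach to gauge theories, the Becchi-Rouet-Stora-Tyutin (BRST) charge is an odd vector field on a supermanifold, and the horizontality condition $\td\tilde A=dA$ ties the super exterior derivative to the ordinary one. To bring in the co-exterior derivative and the Laplacian as well, one needs a Hodge duality operation on the supermanifold. Malik [1] gave a working rule for it on the flat superspaces of dimensions $(2|2)$ and $(4|2)$. He then imposed the dual-horizontality condition $\tde\tilde A=\delta A$ on a 1-form and obtained the (anti-)co-BRST transformations of the free Abelian theory. Higher forms were studied in [2].

A metric definition of $\star$ in any dimension $(m|2n)$ was given later by Castellani, Catenacci and Grassi [3,4]. It maps superforms to integral forms, and it defines $\tde$ and $\tD$ on curved supermanifolds (see [5] for flat superspace). These authors proposed it as the basis of a Hodge theory. The associated scalar product is indefinite, however, so the classical proof of the Hodge theorem does not apply. Two questions therefore arise for BRST invariant metrics. How are $(\td,\tde,\tD)$ related to the ordinary operators $(d,\delta,\Delta)$? Do they give a Hodge decomposition?

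We answer both questions, in every dimension and with no assumption of flatness or homogeneity. Let $Q\neq0$ be an odd Killing vector field whose square is zero or, more generally, lies in the complexified Lie algebra of a torus of isometries. We prove the following.
\begin{enumerate}
\item[(i)] The BRST cohomology of superforms is the space of superforms on a reduced Riemannian supermanifold $\Z$, and $(\td,\tde,\tD)$ induce the de Rham operators of $\Z$ (Theorem 1).
\item[(ii)] The spectrum of $\tD$ reduces to that of $\Z$. If $\Z$ is an ordinary manifold, the Hodge theorem holds in BRST cohomology (Theorem 2).
\item[(iii)] The ordinary Hodge theorem fails for every such metric. The obstruction is topological and does not depend on how $\star$ is defined (Theorem 3).
\item[(iv)] A compact connected supergroup can be a symmetry of a Riemannian supermanifold obeying the Hodge theorem if and only if its Lie superalgebra is a sum of an even algebra and copies of $\osp(1|2n_i)$ (Theorem 4).
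\end{enumerate}

Several earlier ideas enter our work. The cancellation of two even against two odd directions is due to Parisi and Sourlas [6], and it was developed for tensors in flat superspace in [7]. Localization of integrals by an odd vector field is due to Schwarz and Zaboronsky [8], and was extended to complex superfields in [9]. The cohomology that we use is the Duflo-Serganova functor [10]. It was computed for tensor fields on coset superspaces by Candu, Creutzig, Mitev and Schomerus [11], and for vector bundles on affine supervarieties by Serganova and Sherman [12]. Part (a) of Theorem 1 is the smooth Riemannian counterpart of these two results. Closest to (iii) and (iv) are Sherman's lemma that a nowhere vanishing odd field with semisimple square prevents the constants from splitting off the functions [13], and the observation in [14] that Cartan's theorem on invariant forms fails for $U(1|1)$. To our knowledge, part (b) of Theorem 1 for general metrics and Theorems 2--4 are new.

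Section 2 sets up the Hodge duality operation and gives a local normal form for $Q$. Section 3 proves the reduction of the de Rham operators. Section 4 contains the obstruction and the classification, and Section 5 our concluding remarks.

\section{Hodge duality on a curved supermanifold: a brief sketch}

Let $\M$ be a smooth supermanifold with $m$ even and $2n$ odd coordinates. Its body $M$ is compact, connected, oriented and without boundary. Superfields are complex valued (a CS manifold, as in [9]), and real supermanifolds are included by complexification. A Riemannian metric $g$ is an even, graded symmetric, non-degenerate tensor whose restriction to $M$ is real and positive definite. We denote its Levi-Civita connection [15] by $\nabla$.

The space $\Omega^k$ of super $k$-forms consists of the graded antisymmetric covariant tensors of rank $k$. For $n>0$ it is non-zero for all $k\geq0$. We count Grassmann parity separately from form degree. Thus, for a vector field $X$ of either parity, $L_X=\td\,\iota_X+\iota_X\td$ commutes with $\td$. We use the super de Rham theorem: on any supermanifold, pull-back to the body induces an isomorphism of de Rham cohomologies [16]. All cohomology has complex coefficients.

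\subsection{The operators $\star$, $\tde$ and $\tD$}

The metric defines a pairing $\langle\alpha,\beta\rangle$ of $k$-forms and a Berezin volume ${\rm vol}$. Up to normalization, the Hodge dual [3,4] of $\beta\in\Omega^k$ is the integral form of degree $m-k$ determined by
\begin{equation}
\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\,{\rm vol}\qquad(\alpha\in\Omega^k).
\end{equation}
The bilinear form $(\alpha,\beta)=\int\alpha\wedge\star\beta$ is non-degenerate. The adjoint of $\td$ is $\tde=\pm\star^{-1}\td\,\star$, and integration by parts gives, as on an ordinary manifold,
\begin{equation}
\tde\omega=-{\rm tr}_g\nabla\omega,\qquad \tD=\td\tde+\tde\td .\label{delta}
\end{equation}
The trace is over the first two indices. Lie derivatives along Killing fields commute with $\nabla$, $\tde$ and $\tD$.

We say that the {\it Hodge theorem holds in degree $k$} if
\begin{equation}
\Omega^k=(\ker\td\cap\ker\tde)\oplus\td\Omega^{k-1}\oplus\tde\Omega^{k+1}.\label{hodge}
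\end{equation}
A non-zero form that is both exact and co-closed contradicts (\ref{hodge}). It also contradicts the weaker statement that harmonic representatives of de Rham classes are unique.

\medskip\noindent
{\bf Lemma 1.} {\it For each $z\in\mathbb C$ there is a decomposition $\Omega^k=E^k_z\oplus R^k_z$, where $E^k_z$ is finite dimensional and $\tD-z$ is nilpotent on $E^k_z$ and bijective on $R^k_z$. Operators commuting with $\tD$ respect it. The form $(\ ,\ )$ is non-degenerate on $E^k_0$. Moreover,}
\begin{equation}
\td\Omega^{k-1}\cap\ker\tde=0\quad\Longleftrightarrow\quad \td\Omega^{k-1}+\ker\tde=\Omega^k .\label{equiv}
\end{equation}

\noindent
{\it Proof.} Expansion in the odd coordinates identifies $\Omega^k$ with the sections of a vector bundle of finite rank over $M$. Derivatives in the odd coordinates then have order zero. The principal symbol of $\tD$ is multiplication by $g^{\mu\nu}(x,\theta)\xi_\mu\xi_\nu$, which is $|\xi|^2$ plus a nilpotent term. Its only eigenvalue is $|\xi|^2>0$. Hence $\tD$ is elliptic and has a compact resolvent far out on the negative axis [17]. The Riesz projection at $z$ and elliptic regularity give the decomposition, in which $E^k_z$ and $R^k_z$ are the kernel and the image of a high power of $\tD-z$. This description shows that commuting operators respect it. As $\tD$ is symmetric, it also shows that $E^k_0$ and $R^k_0$ are orthogonal, so the form is non-degenerate on $E^k_0$.

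On $R^k_0$ we have $1=\td\tde\tD^{-1}+\tde\td\tD^{-1}$, and an exact co-closed form there is zero. So both sides of (\ref{equiv}) hold on $R_0^k$. In $E^k_0$, the kernel of $\tde$ is the annihilator of $\td E_0^{k-1}$. These two subspaces have complementary dimensions, so they span $E^k_0$ exactly when their intersection is zero. \hfill$\Box$

\subsection{BRST vector fields and their local form}

A {\it BRST field} is an odd Killing field $Q$ whose square $Q^2=\frac12[Q,Q]$ is generated by an element $H$ of the complexified Lie algebra of a torus $T$. The torus is required to act by isometries that preserve $Q$. We take $T$ minimal. Then every non-zero weight $\mu$ of $T$ has $\mu(H)\neq0$, since otherwise the kernel of $\mu$ would give a smaller torus. In the main case $Q^2=0$, the torus is trivial.

Write $\Omega_T$ for the $T$-invariant forms. Decomposition into weights shows that $\Omega_T=\ker L_Q^2$. In particular, a {\it $Q$-closed} form, meaning one with $L_Q\omega=0$, is $T$-invariant. The BRST cohomology is
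\begin{equation}
H_Q(\Omega^k)=\ker L_Q\big/L_Q\Omega^k_T ,
\end{equation}
and elements of $L_Q\Omega_T$ are called {\it $Q$-exact}. Let $Z\subset M$ be the set of points at which the tangent vector $Q$ vanishes.

Two examples may be kept in mind. In the superspace of [1], with space-time taken to be a Euclidean torus, $Q=\partial_{\bar\theta}$ and $Z$ is empty. On the Parisi-Sourlas space $\mathbb R^{2|2}$, with complex coordinate $w$ and quadratic form $w\bar w+\theta\bar\theta$,
\begin{equation}
Q=w\,\partial_\theta-\bar\theta\,\partial_{\bar w},\qquad K=\theta\,\partial_w-\bar w\,\partial_{\bar\theta}.\label{PS}
\end{equation}
Here $Q$ is a nilpotent Killing field, $Z$ is the origin, and $[Q,K]$ is the Euler vector field. The next lemma shows that the last property is general.

\medskip\noindent
{\bf Lemma 2.} {\it Every $x\in Z$ is the centre of a chart $\Sl\times{\cal N}$, a product of balls in linear superspaces, with the following properties.

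(a) $Q$ and $T$ act linearly, and only on ${\cal N}$.

(b) There is a $T$-invariant odd linear field $K$ on ${\cal N}$ such that $[Q,K]$ is the Euler field ${\cal E}$ of ${\cal N}$.

(c) $g$ is non-degenerate on $\Sl$, and $Z$ meets the chart in the body of $\Sl$.

(d) ${\cal N}$ has dimension $(2r|2r)$, with $r\geq1$ if $Q\neq0$.

\noindent
In particular, for $Q\ne0$, each component of $Z$ is a submanifold of dimension less than $m$.}

\medskip\noindent
{\it Proof.} The field $Q^2$ vanishes at $x$. So the real and imaginary parts of $H$ fix $x$, and by minimality $T$ fixes $x$. We use geodesic normal coordinates [15,18]. They exist for complex superfields too, because the body of the geodesic equation is real and its higher Grassmann components are linear ordinary differential equations. The exponential map commutes with isometries fixing $x$, including the family $1+\epsilon Q$ with odd parameter $\epsilon$. Thus $T$ and $Q$ act linearly on $V=T_x\M$, the latter by an odd $g$-skew operator $B$.

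Split $V=V^T\oplus V'$ orthogonally into zero and non-zero weights. On $V'$ the operator $B$ is invertible, and on $V^T$ its square is zero. Put $W=BV^T$. By skewness, $\ker B=W^\perp\cap V^T$, so $W$ is isotropic. Since $g(v,\bar v)>0$ for even $v\ne0$, the conjugate $\overline{W_{\bar0}}$ of the even part is isotropic and dually paired with $W_{\bar0}$. Choose an isotropic $W'_{\bar1}\subset V^T_{\bar1}$ dually paired with $W_{\bar1}$, and set
\begin{equation}
W'=\overline{W_{\bar0}}\oplus W'_{\bar1},\qquad N=W\oplus W'\oplus V',\qquad V_Z=N^\perp .
\end{equation}
Then $V=V_Z\oplus N$, both summands are non-degenerate, and their even parts are stable under conjugation. Also $\ker B=V_Z\oplus W$, and $B:W'\to W$ is bijective. Take $\Sl$ and ${\cal N}$ to be small balls in $V_Z$ and $N$. This gives (a).

Define $\kappa$ on $N$ to be the inverse of $B:W'\to W$ on $W$, zero on $W'$, and $\frac12B^{-1}$ on $V'$. Then
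\begin{equation}
B\kappa+\kappa B=1\quad\hbox{on }N,\label{kappa}
\end{equation}
and the linear field of $\kappa$, with the appropriate sign, gives (b). A real even vector in $\ker B$ lies in $V_Z$, because $W_{\bar0}\cap\overline{W_{\bar0}}=0$. This gives (c).

The even and odd parts of $N$ have equal dimensions, since $B$ is odd, and the odd part is symplectic. So $\dim N=(2r|2r)$. Finally, the set of points near which $Q$ vanishes identically is open. It is also closed, because a linear field that vanishes on an open set is zero. For $Q\ne0$ it is therefore empty, and so $B\neq0$ and $r\geq1$. \hfill$\Box$

\section{(Dual-)horizontality in BRST cohomology}

\subsection{The reduced supermanifold}

We take each chart of Lemma 2 to be relatively compact in a slightly larger one. Let $j$ be the inclusion of $\Sl$, let $\pi$ be the projection onto $\Sl$, and let $\phi_t$ multiply the coordinates of ${\cal N}$ by $t$. By (a), $j^*L_Q=0$ and $L_Q\pi^*=0$, and $\phi_t^*$ commutes with $L_Q$. For a covariant tensor $\omega$, define
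\begin{equation}
I\omega=\int_0^1\phi_t^*L_K\omega\,\frac{dt}{t}.
\end{equation}
The integrand is smooth at $t=0$, since $j^*L_K=0$. Integrating $t\,\partial_t\phi_t^*=\phi_t^*L_{\cal E}$ and using (b), we find
\begin{equation}
\omega=\pi^*j^*\omega+L_QI\omega+IL_Q\omega .\label{homotopy}
\end{equation}

Let $\omega$ be $Q$-closed and let $(j',\pi')$ belong to a second chart. Applying $j'^*$ to (\ref{homotopy}) on small product neighbourhoods gives $j'^*\omega=(\pi j')^*j^*\omega$ on the overlap. If we take for $\omega$ the pull-backs of functions from a third slice, we see that the maps $\pi j'$ obey the cocycle condition. They therefore glue the slices $\Sl$ into a supermanifold $\Z$ with body $Z$. The tensors $j^*\omega$ glue to a tensor $\rr\,\omega$ on $\Z$, which we call the {\it reduction} of $\omega$.

By (c), $\rr\,g$ is a Riemannian metric on $\Z$. We denote its operators by $d,\delta,\Delta$, with $\delta$ defined as in (\ref{delta}). The components of $\Z$ have dimensions $(m-2r|2n-2r)$.

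\subsection{Reduction of the Hodge duality operation}

\noindent
{\bf Theorem 1.} {\it (a) Reduction induces an isomorphism $H_Q(\Omega^k)\cong\Omega^k(\Z)$ for every $k$.

(b) For $Q$-closed superforms $\alpha,\beta,\omega$,}
\begin{equation}
\rr\langle\alpha,\beta\rangle=\langle\rr\alpha,\rr\beta\rangle,\quad
\rr\,\td\omega=d\,\rr\omega,\quad \rr\,\tde\omega=\delta\,\rr\omega,\quad \rr\,\tD\omega=\Delta\,\rr\omega .\label{red}
\end{equation}

\noindent
{\it Proof of (a).} We first construct invariant cut-off functions, following [8,9]. Along $M$, the field $Q$ is a $T$-invariant section of the odd tangent bundle. Choose a $T$-invariant Hermitian metric on that bundle. Choose an odd function $\lambda_0$ whose differential along $M$ is the Hermitian dual of $Q$, and average it over $T$. The function $Q\lambda_0$ is $Q$-closed and has body $|Q|^2$. Hence $\lambda=\lambda_0/(Q\lambda_0)$ is defined off $Z$ and obeys $Q\lambda=1$. For a $T$-invariant even function $\chi_0$ that equals $1$ near $Z$, put
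\begin{equation}
\chi=1-Q\big((1-\chi_0)\lambda\big).\label{chi}
\end{equation}
This function is $Q$-closed, equals $1$ near $Z$, and is supported in the support of $\chi_0$. That support can be placed in any given neighbourhood of $Z$.

Let $\eta\in\Omega^k(\Z)$ have compact support in one slice. If $\chi$ is supported close enough to $Z$, then $\chi\,\pi^*\eta$ has compact support in the chart. It extends by zero to a $Q$-closed form with reduction $\eta$. A partition of unity $\{f_i\}$ on $\Z$, subordinate to finitely many slices, now shows that $\rr$ is onto.

Since $j^*L_Q=0$, every $Q$-exact form has zero reduction. For the converse, lift each $f_i$ as above to a $Q$-closed function $\hat f_i$ supported in the $i$-th chart. Their sum $\sigma$ equals $1$ on $Z$, so it is invertible near $Z$. Take $\chi$ supported where $\sigma$ is invertible. The functions $u_i=\chi\hat f_i/\sigma$ are $Q$-closed and add up to $\chi$. If $L_Q\omega=0$ and $\rr\omega=0$, then (\ref{homotopy}) and (\ref{chi}) give
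\begin{equation}
\omega=L_Q\Big(\sum_iu_iI_i\omega+(1-\chi_0)\lambda\,\omega\Big),
\end{equation}
and the bracket is $T$-invariant.

\medskip\noindent
{\it Proof of (b).} The statement for $\td$ holds because $\rr$ is locally a pull-back. For the others, work along a slice and write $j^*T\M=T\Sl\oplus\nu$, where $\nu$ is the orthogonal complement. As $Q$ vanishes on $\Sl$, the Lie derivative acts on tensors along $\Sl$ by an operator, again denoted $B$, that is linear over functions. It is $g$-skew and vanishes on $T\Sl$, so it preserves $\nu$. Moreover, $\nu\cong j^*T\M/T\Sl$ is the trivial bundle with fibre $N$, and so it carries an operator $\kappa$ obeying (\ref{kappa}). If $\kappa$ is made to act on one normal index of a tensor, then (\ref{kappa}) holds for that tensor.

Write $t^\parallel$ for the component of a tensor $t$ with all indices tangential. The preceding remark shows that
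\begin{equation}
Bt=0\quad\Longrightarrow\quad t=t^\parallel+Bt'\ \hbox{ for some }t'.
\end{equation}
We also have $Bt^\parallel=0$ and $(Bt')^\parallel=0$. Since $B$ is a derivation that commutes with contractions, we obtain the following rule: {\it the tangential part of a contraction of $B$-closed tensors is the contraction of their tangential parts.}

The inverse metric is $B$-closed, and its tangential part is $(j^*g)^{-1}$. The rule therefore gives the first identity in (\ref{red}). The tensor $\nabla\omega$ is also $B$-closed, because $Q$ is Killing. By the Gauss formula, $(\nabla\omega)^\parallel$ differs from $\nabla^{\Sl}j^*\omega$ by tangential parts of contractions of $\omega$ with the second fundamental form of $\Sl$. The second fundamental form is $B$-closed, since $Q$ preserves $\nabla$ and fixes $\Sl$. Its tangential part is zero, since it has a normal index. By the rule, these contractions drop out. One more application of the rule gives
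\begin{equation}
j^*\tde\omega=-\big({\rm tr}_g\nabla\omega\big)^\parallel=-{\rm tr}_{j^*g}\nabla^{\Sl}j^*\omega=\delta\,j^*\omega .
\end{equation}
The identity for $\tD$ follows. \hfill$\Box$

\medskip
The first identity in (\ref{red}) says that the pairing which defines $\star$ reduces to the one which defines the Hodge duality of $\Z$.

The proof also applies to $X\times\mathbb R^{2|2}$ with the field (\ref{PS}), where $X$ is any space-time, of any dimension, curvature and signature. In this case (\ref{homotopy}) holds globally, no cut-off is needed, and $\Z=X$. Every $p$-form potential $A$ on $X$ is the reduction of a BRST invariant super potential $\tilde A$, unique up to a $Q$-exact term, and
\begin{equation}
\td\tilde A=\pi^*dA+L_Q(\cdots),\qquad \tde\tilde A=\pi^*\delta A+L_Q(\cdots).
\end{equation}
These are the horizontality and dual-horizontality conditions. In [1] they are imposed as constraints. Here, with two more even coordinates, they follow from BRST invariance modulo BRST exact terms.

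\subsection{The Hodge theorem in BRST cohomology}

\noindent
{\bf Theorem 2.} {\it (a) For every $k$ and $z$, reduction identifies $H_Q(E^k_z)$ with the generalized eigenspace $E^k_z(\Z)$ of $\Delta$. In particular, $E^k_z$ and $E^k_z(\Z)$ have the same superdimension.

(b) Suppose that $\Z=Z$ has no odd coordinates. Then $H_Q(E^k_0)\cong H^k(Z)$. Every $Q$-closed superform can be written as
\begin{equation}
\omega=h+\td\alpha+\tde\beta,
\end{equation}
where $h,\alpha,\beta$ are $Q$-closed and $\td h$, $\tde h$ are $Q$-exact. The three terms are unique up to $Q$-exact forms.}

\medskip\noindent
{\it Proof.} By Lemma 1 and Theorem 1, $\Omega^k(\Z)=H_Q(E^k_z)\oplus H_Q(R^k_z)$. The operator $\Delta-z$ is nilpotent on the first summand and bijective on the second. The first summand is therefore $E^k_z(\Z)$. The non-zero weight spaces of $E^k_z$ have superdimension zero, as the odd operator $L_Q$ is invertible on them. On the zero weight space, passing to cohomology preserves the superdimension. This proves (a).

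In case (b), the classical Hodge theorem says that $E^k_0(Z)$ consists of the closed and co-closed forms and is isomorphic to $H^k(Z)$. Write $\omega=h+\tD\eta$ with $h\in E^k_0$ and $\eta\in R^k_0$. Both are $Q$-closed. Put $\alpha=\tde\eta$ and $\beta=\td\eta$. The reductions of $\td h$ and $\tde h$ vanish, so these forms are $Q$-exact. In any decomposition of the stated kind, the three terms reduce to the Hodge components of $\rr\omega$, which proves uniqueness. \hfill$\Box$

\section{The Hodge decomposition: obstruction and classification}

\subsection{A topological obstruction}

Any Hodge decomposition built from BRST invariant data gives a complement to the exact forms that is preserved by $L_Q$. We call such a complement {\it invariant}. The next theorem concerns these complements, and so applies to every BRST invariant definition of $\star$.

\medskip\noindent
{\bf Theorem 3.} {\it Let $Q\neq0$ be a BRST field.

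(a) Let $Q^2=0$. If $\td\Omega^{k-1}$ has an invariant complement in $\Omega^k$, then restriction $H^l(M)\to H^l(Z)$ is bijective for all $l<k$. In particular, there is no invariant complement for any $k>m$.

(b) In general, invariant complements cannot exist in both of the degrees $m$ and $m+1$.

\noindent
In each degree without an invariant complement there is a non-zero superform that is exact and co-closed, and the Hodge theorem fails.}

\medskip
We work with finite sums of $T$-invariant forms of different degrees. Set
\begin{equation}
s=(-1)^lL_Q\ \hbox{ on }\Omega^l_T,\qquad \D=\td+s,\qquad \D^2=0 .
\end{equation}
Let $\rho$ be the pull-back of superforms to the ordinary manifold $Z$. Since $Q$ vanishes on $Z$, we have $\rho s=0$, $\rho\,\iota_Q=0$ and $\rho\D=d\rho$. The following lemma pushes a cocycle to arbitrarily high degree.

\medskip\noindent
{\bf Lemma 3.} {\it Suppose that $\D\omega=0$ and that $\rho\omega$ is exact. For every $k$ there is a finite sum $\gamma$ such that $\omega-\D\gamma$ has only components of degree greater than $k$. If the lowest component $\omega_l$ has zero reduction, $\gamma$ can be chosen with components of degree at least $l$.}

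\medskip\noindent
{\it Proof.} The equation $\D\omega=0$ gives $s\omega_l=0$ and $\td\omega_l=-s\omega_{l+1}$. So $\rr\omega_l$ is a closed form on $\Z$. Its pull-back to $Z$ is exact, and hence $\rr\omega_l$ is exact by the super de Rham theorem. Theorem 1 now gives
\begin{equation}
\omega_l=\td\beta+s\eta,\qquad s\beta=0,\qquad\beta\in\Omega_T^{l-1},\quad\eta\in\Omega_T^l .
\end{equation}
We may take $\beta=0$ if $\rr\omega_l=0$. The form $\omega-\D(\beta+\eta)$ satisfies the hypotheses again and starts in degree at least $l+1$. Finitely many repetitions prove the lemma. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 3.} An invariant complement in degree $k$ gives a projection $P$ of $\Omega^k$ onto $\td\Omega^{k-1}$ that commutes with $L_Q$. It preserves $\Omega^k_T=\ker L_Q^2$. Define $\Pi$ to be the identity in degrees below $k$, to be $P$ in degree $k$, and to be zero above $k$. We have $P\td=\td$ on $\Omega^{k-1}$ and $\td P=0$. Therefore $\Pi$ commutes with $\td$, and hence with $\D$. For $\omega$ and $\gamma$ as in Lemma 3, it follows that
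\begin{equation}
\Pi\omega=\D\,\Pi\gamma .\label{trunc}
\end{equation}

(a) Put $\iota=(-1)^{l+1}\iota_Q$ on $l$-forms. Cartan's formula gives $\iota\td-\td\iota=s$. The identity $L_Q\iota_Q+\iota_QL_Q=\iota_{[Q,Q]}=0$ gives $\iota s=s\iota$. As in Kalkman's treatment of equivariant cohomology [19], we conclude that
\begin{equation}
e^{\iota}\,\td\,e^{-\iota}=\D,\qquad\rho\,e^{\pm\iota}=\rho .\label{conj}
\end{equation}
The exponentials are finite sums on each form, because $\iota$ lowers the degree.

To prove injectivity, let $h$ be a closed superform of degree $l<k$ with $\rho h$ exact. The form $\omega=e^\iota h$ satisfies the hypotheses of Lemma 3, and $\Pi\omega=\omega$. By (\ref{trunc}) and (\ref{conj}), $h=\td(e^{-\iota}\Pi\gamma)$. So the class of $h$ is zero.

To prove surjectivity, take $c\in H^l(Z)$ with $l<k$. Represent it by a closed form on $\Z$, and lift this to a $Q$-closed form $\xi\in\Omega^l$. Then $\D\xi=\td\xi$ has zero reduction. Lemma 3, applied to $\D\xi$, gives $\gamma$ with components of degree greater than $l$ such that $\D\,\Pi(\xi-\gamma)=0$. By (\ref{conj}), $e^{-\iota}\Pi(\xi-\gamma)$ is $\td$-closed. Its component of degree $l$ pulls back to $\rho\xi$, which represents $c$.

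Finally, $H^m(M)\neq0$ because $M$ is compact and oriented, whereas $H^m(Z)=0$ by Lemma 2. So no $k>m$ is possible.

(b) Suppose that both complements exist. Take a closed $m$-form with non-zero class, average it over $T$, and project it to the complement in degree $m$. This gives a closed $T$-invariant form $h$ in the same class. The form $L_Qh=\td\iota_Qh$ is exact and lies in the complement, so it is zero. Thus $\D h=0$. Also $\rho h=0$, since $\dim Z<m$.

By (\ref{trunc}) with $k=m+1$, we can write $h=\D\gamma$, where $\gamma$ has degree at most $m+1$ and $\gamma_{m+1}=\td\epsilon$. Averaging makes $\epsilon$ invariant under $T$. Replacing $\gamma$ by $\gamma-\D\epsilon$ removes $\gamma_{m+1}$. The components of $h=\D\gamma$ in degrees $m+1$ and $m$ then read
\begin{equation}
\td\gamma_m=0,\qquad h=\td\gamma_{m-1}+s\gamma_m=\td\big(\gamma_{m-1}+(-1)^m\iota_Q\gamma_m\big).
\end{equation}
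So $h$ is exact, which is a contradiction.

For the last assertion, suppose that no non-zero $k$-form is exact and co-closed. By (\ref{equiv}), $\ker\tde$ is then a complement to the exact forms, and it is invariant. \hfill$\Box$

\subsection{Applications}

(i) {\it The superspace of} [1]. Here $Z$ is empty, so restriction already fails to be bijective for $l=0$. There is no invariant complement in any degree $k\geq1$. For $k=1$ this involves only $\td:\Omega^0\to\Omega^1$, which is unaffected by the truncation of higher forms in [1]. Hence neither that working rule nor any translation invariant modification of it gives a Hodge decomposition of 1-forms. Indeed, equation (2.35) of [1] makes the exact form $d\theta$ co-closed.

(ii) {\it Superspheres.} On the round $S^{m|2n}\subset\mathbb R^{m+1|2n}$, with $m,n\geq1$, take the sum of $r$ copies of the field $Q$ in (\ref{PS}), where $r$ is the largest integer with $r\leq n$ and $2r\leq m+1$. Then $Z=S^{m-2r}$, with $S^{-1}$ empty. Restriction fails to be bijective in degree $\max(0,m-2n)$. So the Hodge theorem fails in every degree $k>\max(0,m-2n)$.

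(iii) {\it Gauge fixing.} Consider an Abelian super $k$-form potential in a degree excluded by Theorem 3. By (\ref{equiv}), the gauge $\tde\tilde A=0$ cannot be reached for all $\tilde A$. When it can be reached, it does not determine $\tilde A$ within its gauge orbit.

\subsection{Supersymmetries compatible with the Hodge theorem}

A compact connected supergroup $G$ consists of a compact connected Lie group $G_0$ and a complex Lie superalgebra $\g$ with a compatible $G_0$ action, where $\g_{\bar0}$ is the complexified Lie algebra of $G_0$. Complexifying $G_0$ gives an algebraic supergroup with reductive even part. For such a supergroup the following are equivalent, by Theorems 1.1 and 1.2 of Sherman [13], which build on Djokovi\'c and Hochschild [20]:
\begin{enumerate}
\item[(S1)] its finite dimensional representations are completely reducible;
\item[(S2)] no non-zero odd element of $\g$ has a semisimple square;
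\item[(S3)] for an ordinary reductive Lie algebra $\mathfrak k$ and some $q\geq0$,
\end{enumerate}
\begin{equation}
\g\cong\mathfrak k\oplus\osp(1|2n_1)\oplus\dots\oplus\osp(1|2n_q).\label{list}
\end{equation}

\noindent
{\bf Theorem 4.} {\it For a compact connected supergroup $G$, the following are equivalent.

(a) $\g$ has the form (\ref{list}).

(b) $G$ has a bi-invariant Riemannian metric, and the Hodge theorem holds in all degrees for every such metric.

(c) $G$ acts by isometries, with $\g$ acting faithfully, on some compact connected oriented Riemannian supermanifold of dimension $(m|2n)$ on which the Hodge theorem holds in degrees $m$ and $m+1$.}

\medskip\noindent
{\it Proof.} The left action of $G$ on itself shows that (b) implies (c).

Suppose that (a) fails. By (S2) there is an odd $u\neq0$ with $u^2$ semisimple. After conjugation by the complexification of $G_0$, we may assume that $u^2$ lies in the complexified Lie algebra of a torus $T\subset G_0$. Choose $T$ minimal. Since $[u^2,u]=0$, all weights occurring in $u$ vanish on $u^2$, so $T$ fixes $u$. In any action as in (c), $u$ is therefore a non-zero BRST field, and Theorem 3(b) is contradicted. Thus (c) implies (a).

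Now assume (a). An invariant metric on $\mathfrak k$ and suitable multiples of the supertrace forms give a bi-invariant Riemannian metric. Fix any such metric. We adapt Kuga's classical argument. Let $X$ and $X'$ be the left and right invariant fields with the same value at the identity. There, $\nabla_YX=\frac12[Y,X]=-\nabla_YX'$. Since $\nabla$ is torsion free, it follows that $\nabla_X=\frac12(L_X+L_{X'})$ on tensors at the identity. Write the inverse metric on $\g$ as $\sum_a e^a\otimes e_a$. Then (\ref{delta}) becomes
\begin{equation}
\tde=-\tfrac12\sum_a\big(\iota_{e^a}L_{e_a}+\iota_{e'^a}L_{e'_a}\big).\label{kuga}
\end{equation}
This holds at the identity, and hence everywhere, since both sides are invariant. Cartan's formula gives
\begin{equation}
\tD=-\tfrac12\sum_a\big(L_{e^a}L_{e_a}+L_{e'^a}L_{e'_a}\big),
\end{equation}
which is half the sum of the left and right Casimir operators.

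The space $E^k_0$ is a finite dimensional representation of $G\times G$, so it is completely reducible by (S1). On a simple $\g$-module of highest weight $\Lambda$, the Casimir operator has the value $(\Lambda,\Lambda+2\varrho)$, where $\varrho$ is the Weyl vector. The product on real weights is positive definite, because the metric is positive on $G_0$. For $\osp(1|2n_i)$, in the standard orthogonal basis $\varepsilon_b$ of weights,
\begin{equation}
\varrho=\sum_{b=1}^{n_i}\big(n_i-b+\tfrac12\big)\varepsilon_b,\qquad \Lambda_1\geq\dots\geq\Lambda_{n_i}\geq0 .
\end{equation}
So $(\Lambda,\varrho)\geq0$ on these summands, as it is on $\mathfrak k$. The Casimir value is therefore positive unless $\Lambda=0$. Consequently $E^k_0$ consists of bi-invariant forms.

By (\ref{kuga}), $\tde$ vanishes on $E^k_0$ for every $k$. Its adjoint $\td$ then vanishes there too, because the form $(\ ,\ )$ is non-degenerate on each $E^k_0$. Finally, $R^k_0=\td R_0^{k-1}\oplus\tde R_0^{k+1}$, and $R_0^k$ contains no non-zero form that is closed and co-closed. This is (\ref{hodge}), and (b) follows. \hfill$\Box$

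\medskip
In particular, the Hodge theorem holds on the compact form of $OSp(1|2)$, whose Lie superalgebra is the example discussed in [4]. It fails for every metric with a faithful isometric action of $U(p|q)$, $p,q\geq1$.

\section{Conclusions}

We have related the Hodge duality $\star$ operation to BRST symmetry on compact Riemannian supermanifolds of every dimension. In BRST cohomology, the operators $(\td,\tde,\tD)$ reduce exactly to the de Rham operators of a smaller space. Dual-horizontality becomes an identity there, and the classical Hodge theorem is recovered when that space is an ordinary manifold. Before passing to cohomology, the Hodge decomposition fails. The reason is that $M$ has a top cohomology class and the zero set of $Q$ has too small a dimension to carry it. Among compact supergroups of isometries, the only odd symmetries that escape this argument are those of $\osp(1|2n_i)$, and these do occur together with the full Hodge theorem.

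The scope of these results is limited in three ways. First, Theorems 2--4 use compactness and a positive definite body, although Theorem 1 also applies to $X\times\mathbb R^{2|2}$ with Lorentzian $X$. Second, we have not constructed new co-BRST transformations of space-time fields. Our results concern the operators from which such transformations were derived in [1]. Third, an odd Killing field with a non-zero nilpotent square is not a BRST field in our sense, and the case of $\osp(1|2n_i)$ shows that it need not be an obstruction. It would be interesting to decide exactly when it is one, and to extend the reduction to non-Abelian connections and to forms of intermediate picture number.

\end{document}
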